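\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{princ}[thm]{Principle}
\numberwithin{equation}{section}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\di{\rightarrow}
\def\asa{\leftrightarrow}
\def\RCAo{\ax{RCA}_{0}^{\omega}}
\def\ACAo{\ax{ACA}_{0}^{\omega}}
\def\QFAC{\ax{QF-AC}}
\def\cocode{\ax{cocode}}
\def\range{\ax{range}}
\def\BWC{\ax{BWC}}
\def\IND{\ax{IND}}
\def\DCA{\Delta\ax{-CA}_{C}^{-}}
\def\CBN{\ax{CB}\N}
\def\CWO{\ax{CWO}^{\omega}}
\def\CUC{\ax{CUC}}
\def\LIN{\ax{LIN}}
\def\HBC{\ax{HBC}}
\def\accu{\ax{accu}}
\def\ccc{\ax{ccc}}
\def\cloq{\ax{cloq}}
\def\seq{\ax{seq}}
\def\fun{\ax{fun}}
\def\pwo{\ax{pwo}}
\def\fin{\ax{fin}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[On suprema, unions, and countable sets]{On suprema, unions, and countable sets:
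a short proof of the Normann--Sanders equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher-order Reverse Mathematics, countable sets, Bolzano-Weierstrass theorem,
induction, bounded variation}
\subjclass[2020]{03B30, 03F35}

\begin{abstract}
Reverse Mathematics asks which axioms a given theorem requires. In Kohlenbach's higher-order
framework, Normann and Sanders found two long series of equivalences for theorems of Bolzano,
Weierstrass, Jordan, and Cantor. We give a short proof of both series. The reversals for the
Bolzano-Weierstrass theorem all come from one family of sets and one observation: if a family of
subsets of $\N$ is closed under binary unions, then its lexicographic supremum is its union.
Our proofs remove all extra induction from the first series. We also show that extra induction
cannot be removed from the second series, and must be added to one of its published entries.
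\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and a caveat}\label{caveat}
An injection from a set $A$ to $\N$ assigns a number to each element of $A$, but gives no way of
recovering the element from the number. In weak systems, the passage from such an injection to a
list of $A$ is therefore an axiom in its own right. Call a set \emph{countable} if it has an
injection to $\N$, \emph{strongly countable} if it has a bijection to $\N$, and \emph{enumerable}
if some sequence includes all its elements.

\begin{princ}[$\cocode_{i}$]
Every countable \textup{(}for $i=0$\textup{)} or strongly countable \textup{(}for $i=1$\textup{)}
set of reals is enumerable.
\end{princ}

The main result of Normann and Sanders in \cite{NS} is that each of these two principles is
equivalent to a long list of classical theorems. Our aim is a simpler proof of that result.

\smallskip

One caveat is in order. The display (\ax{EQ}) in \cite[\S1.2]{NS} lists the principle
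$\BWC_{1}^{\seq}$, defined below, as equivalent to $\cocode_{1}$ without extra induction. That
entry is not proved in \cite{NS}, and by Theorem \ref{model} it is not provable in the base
theory. We prove it with the induction axiom $\IND_{1}$ added. We obtain every other entry of the
displays (\ax{EQ}) and (\ax{EQ2}) of \cite{NS} as stated, or with fewer hypotheses.

\subsection{From Bolzano-Weierstrass to Cantor and Jordan}\label{overview}
We now state the main theorem and compare its proof with earlier ones.

\smallskip

First of all, we identify $2^{\N}$ with the power set of $\N$ and write $\leq$ for the
lexicographic order. The Bolzano-Weierstrass theorem takes the following form.

\begin{princ}[$\BWC_{i}$]
Every non-empty countable \textup{(}for $i=0$\textup{)} or strongly countable
\textup{(}for $i=1$\textup{)} set $A\subset 2^{\N}$ has a lexicographic supremum.
\end{princ}

Superscripts indicate variations. With $\seq$, there is also a sequence in $A$ converging to the
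supremum. With $\fun$, the supremum $\sup_{a\in A}F(a)$ exists for every $F:2^{\N}\di 2^{\N}$.
With $\pwo$, the supremum is pointwise, that is, it is the union.

\smallskip

Secondly, the theorem reads as follows. The remaining principles are those of \cite{NS}; we define
them in Section \ref{prelim} or where they are first used.

\begin{thm}[$\ACAo$]\label{main}
We have $\cocode_{0}\di\IND_{0}$ and
\begin{gather}
\cocode_{0}\asa\BWC_{0}\asa\BWC_{0}^{\seq}\asa\BWC_{0}^{\fun}\asa\BWC_{0}^{\pwo}
\asa\BWC_{0}^{\fun,\pwo}\asa\range_{0},\label{E0}\\
\cocode_{1}\asa\BWC_{1}^{\pwo}\asa[\BWC_{1}+\IND_{1}]\asa[\BWC_{1}^{\seq}+\IND_{1}]
\asa\DCA,\label{E1}\\
\cocode_{0}\asa[\CBN+\cocode_{1}]\asa[\CBN+\BWC_{1}],\label{E2}\\
\cocode_{0}\asa\accu\asa\accu'\asa\ccc
\quad\textup{and}\quad\CBN\asa\accu_{1}\asa\ccc_{1},\label{E3}\\
\cocode_{0}\asa\cloq\asa\cloq'\asa\CWO.\label{E4}
\end{gather}
The Jordan decomposition theorem implies $\cocode_{0}$, and the converse holds given
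$\CUC_{\fin}$.
\end{thm}

Since $\cocode_{0}\di\IND_{0}$, the entries of \cite{NS} that carry $\IND_{0}$ as a conjunct
follow at once.

\smallskip

Thirdly, we explain what has become simpler. The intricate step in \cite[\S2.1--2.2]{NS} is to
extract an enumeration from a \emph{lexicographic} supremum. There, finite approximations to the
desired object are rewritten with the words $1001$ and $101$, and witnesses are appended in such a
way that they disappear in the supremum. There is one construction for $i=1$ and another for
$i=0$. The latter uses $\IND_{0}$ twice and reaches $\cocode_{0}$ by way of $\range_{0}$ and
$\BWC_{0}^{\pwo}$. We use one family of sets, whose members consist of the witnesses themselves.
It is closed under unions, so its lexicographic and pointwise suprema coincide (Lemma \ref{key}),
and this supremum \emph{is} the enumeration.

\smallskip

Two further detours disappear. We treat well-orders without passing through $\ax{ATR}_{0}$ and
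without $\IND_{0}$. We also obtain the Jordan decomposition without first proving that one-sided
limits exist, which removes the axiom $\IND_{2}$ from \cite[\S3.3.2]{NS}.

\smallskip

Finally, several ingredients are borrowed. Writing each element in its own column comes from the
proof for $\BWC_{1}^{\pwo}$ in \cite[\S2.2.1]{NS}, and our treatment of $\DCA$ follows that
section. Finite collections of witnesses occur in Sanders' Specker nets \cite{lift} and in the
reversal for $\BWC_{0}^{\fun}$ in \cite{unc,count}, where the functional $F$ is available to
discard the witnesses. The set $A^{*}$ of Section \ref{cantor}, the injections in the proof of
Theorem \ref{T3}, and the reversals for $\cloq$ and $\cloq'$ are essentially those of
\cite[\S2.4]{NS}; for $\cloq$ without induction, see also \cite[Theorem 2.5]{repr}. The later
accounts \cite{survey,approx} replace injections by height functions, and so concern a different
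enumeration principle. We know of no earlier proof of $\BWC_{0}\di\cocode_{0}$ without extra
induction.

\subsection{Preliminaries and definitions}\label{prelim}
\subsubsection{The base theory}
The system $\ACAo$ is Kohlenbach's $\RCAo$ \cite{kohl} together with $(\exists^{2})$, or
equivalently with a functional $\mu$ that returns the least zero of any $f\in\N^{\N}$ having one.
Sets are given by characteristic functions, and functions on $\R$ respect equality of reals.

A formula is \emph{arithmetical} if its quantifiers range over $\N$; parameters of all types are
allowed. Thanks to $\mu$, arithmetical formulas define sets and satisfy induction. Least
witnesses, as well as suprema and limits of bounded sequences, can be found uniformly in the
parameters. A set is \emph{infinite} if it contains arbitrarily long finite sequences of distinct
elements, and \emph{finite} otherwise.

If $A$ is non-empty and enumerable, we may assume that the enumeration lists exactly $A$: replace
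the terms outside $A$ by a fixed element of $A$. Thus \emph{quantifiers over an enumerable set are
arithmetical}.

\subsubsection{Coding}
An \emph{embedding} of a set $A$ is a function $e$ for which there is a function $e'$ with
$e'(e(x))=x$ for all $x\in A$. The image $e[A]=\{z:e'(z)\in A\wedge e(e'(z))=z\}$ is then a set.
Injections to $\N$ and enumerations transfer between $A$ and $e[A]$ in both directions.

Dedekind cuts and interleaving embed every finite product of $\N$, $2^{\N}$, and $\R$ in $2^{\N}$.
Prefixing a $1$ embeds $2^{\N}$ in $2^{\N}\setminus\{\emptyset\}$, and
$f\mapsto\sum_{n}(1+f(n))10^{-(n+1)^{2}}$ embeds $2^{\N}$ in $(0,\frac12)\setminus\Q$. We may
therefore place a countable set in whichever of these spaces is convenient. We also identify
$\N\times\N$ with $\N$ through a pairing bijection $\langle\cdot,\cdot\rangle$.

\subsubsection{Some axioms}
A set $R\subset\N\times2^{\N}$ is \emph{single-valued} if for each $n$ there is at most one $f$
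with $(n,f)\in R$. Its \emph{domain} consists of those $n$ for which there is such an $f$; it need
not exist as a set. We call $R$ \emph{total} if its domain contains every $n$.
\begin{itemize}
\item $\range_{0}$: if $Y$ is an injection from $A$ to $\N$, then its range $Y[A]$ exists.
\item $\DCA$: if $R,R'$ are single-valued with complementary domains, then $\dom R$ exists.
\item $\IND_{0}$: for single-valued $R$ and $k\in\N$, there is $(f_{n})_{n<k}$ such that
$(n,f_{n})\in R$ for all $n<k$ in the domain of $R$.
\item $\IND_{1}$: the restriction of $\IND_{0}$ to total $R$.
\item $\QFAC^{0,1}$: if $\varphi$ is quantifier-free and
$(\forall n)(\exists f\in\N^{\N})\varphi(n,f)$, then there is $(f_{n})_{n\in\N}$ with
$(\forall n)\varphi(n,f_{n})$.
\end{itemize}

\section{Equivalences for the Bolzano-Weierstrass theorem}
\subsection{Introduction}
In this section we prove \eqref{E0}--\eqref{E4}. We begin with the routine direction of
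\eqref{E0} and \eqref{E1}.

\begin{lem}[$\ACAo$]\label{easy}
For $i=0,1$, the principle $\cocode_{i}$ implies $\IND_{i}$ and all versions of $\BWC_{i}$ in
Theorem \ref{main}. Moreover, $\cocode_{0}\di\range_{0}$ and $\cocode_{1}\di\DCA$.
\end{lem}
\begin{proof}
A single-valued $R$ is countable via the first projection, and strongly countable if it is total.
Once $R$ is enumerated, $\mu$ finds the witness for each $n$ in its domain, which gives
$\IND_{i}$. For $\DCA$, enumerate the total single-valued set $R\cup R'$; then $\dom R$ is
arithmetical. Likewise, $Y[A]$ is arithmetical once $A$ is enumerated.

For $\BWC_{i}$, let $(a_{m})_{m\in\N}$ list $A$ and put $g_{m}:=F(a_{m})$, where $F$ is the
identity if none is given. The union of the $g_{m}$ is arithmetical. Let $\sigma_{n}$ be the
lexicographically largest of their initial segments of length $n$. Then $\sigma_{n+1}$ extends
$\sigma_{n}$, and the limit $s$ of the $\sigma_{n}$ is an upper bound of the $g_{m}$. If $m(n)$ is
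least such that $g_{m(n)}$ extends $\sigma_{n}$, then $g_{m(n)}$ converges to $s$, so $s$ is the
supremum.
\end{proof}

\subsection{Suprema of (strongly) countable sets}
The reversals rest on the following lemma. Note that $b\subseteq c$ implies $b\leq c$.

\begin{lem}[$\ACAo$]\label{key}
Let $B\subset2^{\N}$ be non-empty and closed under binary unions. If $s$ is the lexicographic
supremum of $B$, then $s=\bigcup B$.
\end{lem}
\begin{proof}
Fix $n$ and put $u:=s\cap[0,n)$. There is $b\in B$ with $u\leq b$. Indeed, if $u$ is not empty, it
has the form $\sigma1000\dots$, and its immediate predecessor $\sigma0111\dots$ lies strictly
below $s$ and so is not an upper bound. Since $u\leq b\leq s$, the set $b$ agrees with $s$ below
$n$. As $n$ was arbitrary, $s\subseteq\bigcup B$.

Conversely, let $n\in c\in B$, with $u,b$ as above. Then $u\cup\{n\}\subseteq b\cup c\in B$, so
$u\cup\{n\}\leq s$. These two sets agree below $n$, and hence $n\in s$.
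\end{proof}

The first paragraph of this proof takes the place of induction: a \emph{least} upper bound already
supplies a member of $B$ that is correct up to any given point.

\begin{thm}[$\ACAo$]\label{T1}
The equivalences \eqref{E0} and \eqref{E1} hold.
\end{thm}
\begin{proof}
By Lemma \ref{easy}, only the reversals remain. Let $Y$ be injective on
$A\subset2^{\N}\setminus\{\emptyset\}$. For $b\subset\N\times\N$, write
$b_{n}:=\{j:\langle n,j\rangle\in b\}$ for the $n$-th column, and define
\begin{equation}\label{B}
B:=\big\{b:\text{almost all $b_{n}$ are empty, and }
(\forall n)\big(b_{n}\neq\emptyset\di b_{n}\in A\wedge Y(b_{n})=n\big)\big\},
\end{equation}
where `almost all' means `all but finitely many'. This condition is arithmetical, so $B$ is a set.
It contains $\emptyset$ and the sets $\{Y(a)\}\times a$ for $a\in A$. Since $Y$ is injective, two
members of $B$ agree in every column in which both are non-empty. This has three consequences.
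\begin{enumerate}
\item[(a)] $B$ is closed under binary unions.
\item[(b)] $Z(b):=\sum\{2^{n}:b_{n}\neq\emptyset\}$ is an injection from $B$ to $\N$.
\item[(c)] If $s=\bigcup B$ exists, then $s_{Y(a)}=a$ for all $a\in A$, so the columns of $s$
enumerate $A$.
\end{enumerate}
It therefore suffices to obtain $\bigcup B$. Each version of $\BWC_{i}$ includes $\BWC_{i}$ or
$\BWC_{i}^{\pwo}$ as a special case. For $i=0$, it applies to $B$ by (b) and yields $\bigcup B$ by
(a) and Lemma~\ref{key}.

For $i=1$, let $Y$ map $A$ onto $\N$. Given $\IND_{1}$, the elements of $A$ with $Y$-value below
any $k$ form a finite sequence. Hence $Z$ is onto, and the same argument applies. For
$\BWC_{1}^{\pwo}$ without $\IND_{1}$, use the members of $B$ with exactly one non-empty column.
They have the same union as $B$, and the index of that column is a bijection to $\N$.

Finally, $\bigcup B$ is the domain of the single-valued set
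$R:=\{(\langle Y(a),j\rangle,a):a\in A\wedge j\in a\}$. So $\range_{0}$, applied to the first
projection on $R$, provides $\bigcup B$. If $Y$ is onto, then so does $\DCA$, with $R'$ defined in
the same way from `$j\notin a$'.
\end{proof}

\subsection{The Cantor-Bernstein theorem}
The family \eqref{B} also yields \eqref{E2}, which involves the following principle.

\begin{princ}[$\CBN$]
A countable set of reals that contains a sequence of pairwise distinct elements is strongly
countable.
\end{princ}

\begin{lem}[$\ACAo$]\label{cb}
The principle $\CBN$ follows from $\range_{0}$, and is equivalent to the statement that every
infinite countable set is strongly countable.
\end{lem}
\begin{proof}
If $Y$ is injective on an infinite set $A$ and $Y[A]$ exists, then
$x\mapsto|Y[A]\cap[0,Y(x))|$ is a bijection from $A$ to $\N$. Thus $\range_{0}$ implies the
statement, which clearly implies $\CBN$. Now assume $\CBN$ and let $A\subset(0,\frac12)$ be
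infinite and countable. Then $A\cup\N$ is countable, so it has a bijection $H$ to $\N$. The range
$H[A]=\N\setminus H[\N]$ exists, and the first sentence applies to $H$.
\end{proof}

\begin{thm}[$\ACAo$]\label{T2}
The equivalences \eqref{E2} hold.
\end{thm}
\begin{proof}
Lemmas \ref{easy} and \ref{cb} give the implications from left to right. Assume $\CBN+\BWC_{1}$
and let $A$ be countable. After adding a disjoint copy of $\N$, we may assume that $A$ contains a
sequence of distinct elements. Then so does the countable family $B$ from \eqref{B}. Hence $B$ is
strongly countable and has a supremum, which enumerates $A$ as before.
\end{proof}

\subsection{Theorems of Cantor}\label{cantor}
We turn to \eqref{E3} and \eqref{E4}. For the reversals, fix
$A\subset(0,\frac12)\setminus\Q$ with an injection $Y$ to $\N$, and put
\[
A^{*}:=\{Y(x)+x:x\in A\}.
\]
This is an embedded copy of $A$, as taking fractional parts recovers $x$. Its points are more than
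$\frac12$ apart, and it meets $(n,n+1)$ if and only if $n\in Y[A]$.

\smallskip

First of all, call $G:\R\di\N$ a \emph{gauge} for $X\subset\R$ if distinct $x,y\in X$ always
satisfy $|x-y|\geq2^{-G(x)}$. Consider the following principles.
\begin{itemize}
\item $\accu'$: a set of reals with a gauge is enumerable.
\item $\accu$: a closed set of reals with a gauge is enumerable.
\item $\ccc$: a set of pairwise disjoint non-empty open intervals is enumerable.
\end{itemize}
Here `closed' means that each point of the complement has a neighbourhood inside the complement,
and intervals are given by their endpoints. The principles $\accu_{1}$ and $\ccc_{1}$ are $\accu$
and $\ccc$ for infinite sets, with the conclusion `strongly countable'.

\begin{thm}[$\ACAo$]\label{T3}
The equivalences \eqref{E3} hold.
\end{thm}
\begin{proof}
The sets in these principles are countable. Indeed, fix an enumeration of $\Q$ and map an interval
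to the first rational in it, or a point $x$ to the first rational $q$ with $|x-q|<2^{-G(x)-1}$.
Conversely, our arbitrary countable set $A$ has an embedded copy of each kind: the closed set
$A^{*}$ with constant gauge $1$, and the set of intervals $(Y(x),Y(x)+x)$ for $x\in A$.

So $\accu$, $\accu'$, and $\ccc$ each say that every countable set is enumerable. Similarly,
$\accu_{1}$ and $\ccc_{1}$ each say that every infinite countable set is strongly countable, and
Lemma~\ref{cb} applies.
\end{proof}

Secondly, we consider linear orders on countable sets of reals. An \emph{isomorphism} is a
strictly increasing surjection; no inverse is assumed. A \emph{well-order} is a linear order
without strictly descending sequences.
\begin{itemize}
\item $\cloq$: a countable linear order has an isomorphism onto a subset of $\Q$.
\item $\cloq'$: a non-empty countable dense linear order without endpoints has an isomorphism onto
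$\Q$.
\item $\CWO$: of any two countable well-orders, one has an isomorphism onto the other or onto an
initial segment of the other.
\end{itemize}

\begin{thm}[$\ACAo$]\label{T4}
The equivalences \eqref{E4} hold.
\end{thm}
\begin{proof}
For the reversals it suffices to obtain $Y[A]$, as $\range_{0}\di\cocode_{0}$. Give
$X:=A^{*}\cup\N$ the order of $\R$. The map $\rho(z):=\lfloor z\rfloor+\lceil z\rceil$ is strictly
increasing from $X$ to $\N$, so $X$ is a countable well-order. If $Z$ is an isomorphism from $X$
onto a set $Q\subset\Q$, then
\begin{equation}\label{gap}
n\in Y[A]\asa(\exists q\in Q)\big(Z(n)<q<Z(n+1)\big),
\end{equation}
and the right-hand side is arithmetical. This settles $\cloq$. For $\cloq'$, take an isomorphism
$Z$ from $A^{*}\cup\Q$ onto $\Q$; then \eqref{gap} holds with $Q:=\Q\setminus Z[\Q]$.

For $\CWO$, compare $X$ with $\N$. If the isomorphism $Z$ goes from $X$ to $\N$, then
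$Z(n)\geq n$, so $Z$ is onto and \eqref{gap} holds with $Q:=\N$. If $Z$ goes from $\N$ to $X$, then
$\rho(Z(n))\geq n$, so $Z$ is again onto. It then enumerates $A^{*}$, and $Y[A]$ exists.

\smallskip

Now assume $\cocode_{0}$. Replacing each point by its first index in an enumeration, we may assume
that all orders are on subsets of $\N$. For $\cloq$, use Cantor's construction: send each point in
turn to the first rational that is correctly placed relative to the earlier values. For $\cloq'$,
go back and forth in the usual way. Both constructions are primitive recursive in $\mu$, and the
image is arithmetical.

For $\CWO$, the textbook proof goes through. Let $X,X'$ be well-orders. Their non-empty subsets
have least elements, since otherwise $\mu$ yields a descending sequence. A \emph{comparison} is an
isomorphism between downward closed subsets of $X$ and $X'$; this is an arithmetical property of
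its graph. For a comparison $h$, the value $h(x)$ is the least element of $X'$ outside
$\{h(y):y\prec x\}$. So two comparisons have no least point of disagreement, and agree where both
are defined. Hence
\[
\big\{(x,h):\text{$x\in X$ and $h$ is a comparison with domain $\{y:y\preceq x\}$}\big\}
\]
is single-valued, and thus enumerable. The union $H$ of these $h$ therefore exists, and is a
comparison. Suppose it omits points of both $X$ and $X'$, and let $x,x'$ be the least such points.
Then $H\cup\{(x,x')\}$ is one of the above $h$, so $x\in\dom H$, a contradiction. Thus $H$ or
$H^{-1}$ is as required.
\end{proof}

\section{The wider picture}
In Section \ref{BV} we treat the Jordan decomposition theorem, which completes the proof of
Theorem \ref{main}. Section \ref{cover} adds the equivalences for coverings and unions announced
in \cite[\S1.2]{NS}. Section \ref{ind} justifies the caveat from Section \ref{caveat}.

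\subsection{Bounded variation and regulated functions}\label{BV}
A function $f:[0,1]\di\R$ has \emph{bounded variation} if some $K$ bounds
$\sum_{i<m}|f(t_{i+1})-f(t_{i})|$ for all $t_{0}<\dots<t_{m}$ in $[0,1]$. It is \emph{regulated}
if all one-sided limits $f(x\pm)$ exist; we put $f(0-):=f(0)$ and $f(1+):=f(1)$. We study the
following statements from \cite[\S3.3.2]{NS}.
\begin{enumerate}
\item[(J1)] (Jordan) A function of bounded variation is a difference of two non-decreasing
functions.
\item[(J2)] The discontinuities of a function of bounded variation are enumerable.
\item[(J3)] The discontinuities of a regulated function are enumerable.
\item[(J4)] (Sierpi\'nski) A regulated function has the form $g\circ h$, with $h$ strictly
increasing and $g$ continuous on an interval.
\end{enumerate}
As in \cite{NS}, the forward direction uses a fragment of the countable union theorem.

\begin{princ}[$\CUC_{\fin}$]
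The union of a sequence of finite sets of reals is countable.
\end{princ}

We compare $f(x)$ with the values at nearby rationals, rather than with $f(x\pm)$. Let $D_{n}(f)$
be the set of $x\in[0,1]$ such that every neighbourhood of $x$ contains a rational $q\in[0,1]$
with $|f(q)-f(x)|>2^{-n}$, and put $D(f):=\bigcup_{n}D_{n}(f)$. These sets are arithmetical for
any $f$. Points of $D(f)$ are discontinuities, while at any other $x$ we have $f(q)\di f(x)$ as
$q\di x$ through the rationals. For regulated $f$, the set $D(f)$ is thus exactly the set of
discontinuities.

Items (c) and (d) below adapt the classical constructions of Jordan and Sierpi\'nski, for which see
\cite{ABM}.

\begin{lem}[$\ACAo$]\label{ana}
Let $f:[0,1]\di\R$.
\begin{enumerate}
\item[(a)] If $f$ is non-decreasing, then its discontinuities are enumerable.
\item[(b)] If $f$ has bounded variation, then each $D_{n}(f)$ is finite. Given $\QFAC^{0,1}$, the
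same holds for regulated $f$.
\item[(c)] If $f$ has bounded variation and $D(f)$ is enumerable, then $f$ decomposes as in
\textup{(J1)}.
\item[(d)] If $f$ is regulated and $D(f)$ is enumerable, then $f$ decomposes as in \textup{(J4)}.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), the one-sided limits exist as suprema and infima over rationals. For $r\in\Q$, put
$x_{r}:=\sup(\{0\}\cup\{q\in\Q\cap[0,1]:f(q)<r\})$. At a discontinuity $x$ there is a rational $r$
with $f(x-)<r<f(x+)$, and then $x=x_{r}$.

\smallskip

For (b), let $K$ bound the variation and take $x_{1}<\dots<x_{m}$ in $D_{n}(f)$. Use $\mu$ to find
rationals $q_{i}$ with $|f(q_{i})-f(x_{i})|>2^{-n}$, so close to $x_{i}$ that the closed intervals
between $x_{i}$ and $q_{i}$ are disjoint. The partition formed by these points shows that
$m\leq2^{n}K$.

Now let $f$ be regulated and suppose $D_{n}(f)$ is infinite. By $\QFAC^{0,1}$, it contains a
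sequence of distinct points. This sequence has an accumulation point $c$, as bounded sequences
have convergent subsequences \cite[III.2.2]{simp}. But for small $\delta$, the function $f$ varies
by at most $2^{-n}$ on each of $(c-\delta,c)$ and $(c,c+\delta)$. So neither interval meets
$D_{n}(f)$, a contradiction.

\smallskip

For (c), enumerate $E:=D(f)\cup(\Q\cap[0,1])$ and define
\[\textstyle
V(x):=\sup\big\{\sum_{i<m}|f(t_{i+1})-f(t_{i})|:
t_{0}<\dots<t_{m}=x\text{ and }t_{0},\dots,t_{m-1}\in E\big\},
\]
where $m=0$ is allowed. This is the supremum of a bounded sequence, so the function $V$ exists.
Let $x<y$ and append $y$ to any chain in the definition of $V(x)$. The resulting sum is at most
$V(y)$. This is immediate if $x\in E$; otherwise, replace $x$ by rationals tending to $x$ and use
$x\notin D(f)$. Hence $V(y)\geq V(x)+|f(y)-f(x)|$. So $V$ and $V-f$ are non-decreasing, and their
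difference is $f$.

\smallskip

For (d), let $(d_{n})_{n\in\N}$ include $D(f)$ and put $h(x):=x+\sum_{n}2^{-n}\sgn(x-d_{n})$, which
is strictly increasing. The intervals $J_{x}:=[h(x-),h(x+)]$ partition $[h(0),h(1)]$, and $y$ lies
in $J_{x}$ for $x=\sup\{q\in\Q\cap[0,1]:h(q)\leq y\}$. On $J_{x}$, let $g$ send
$h(x-),h(x),h(x+)$ to $f(x-),f(x),f(x+)$ and be linear in between. This is consistent, because $h$
jumps on each side on which $f$ does. Clearly $f=g\circ h$.

Right-continuity of $g$ needs proof only at points $y=h(x+)$ with $x<1$. Given $\varepsilon>0$,
choose $\delta$ such that $f$ is within $\varepsilon$ of $f(x+)=g(y)$ on
$(x,x+\delta)\subset[0,1]$. Then so is $g$ on each $J_{t}$ with $t\in(x,x+\delta)$, and these
intervals cover $(y,h(x+\delta/2)]$. Left-continuity is symmetric.
\end{proof}

\begin{thm}[$\ACAo$]\label{T5}
We have $\textup{(J1)}\asa\textup{(J2)}$ and $\textup{(J3)}\asa\textup{(J4)}$, and each of these
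implies $\cocode_{0}$. Conversely, $\cocode_{0}+\CUC_{\fin}$ implies \textup{(J1)}, and also
\textup{(J3)} given $\QFAC^{0,1}$.
\end{thm}
\begin{proof}
The two equivalences follow from items (a), (c), and (d) of Lemma \ref{ana}. If all $D_{n}(f)$ are
finite, then $\cocode_{0}+\CUC_{\fin}$ enumerates $D(f)$, so the last sentence follows from items
(b) and (c).

For the reversals, let $Y$ be injective on $A\subset(0,\frac12)$. The embedded copy
$P:=\{2^{-Y(x)}(1-x):x\in A\}$ has at most one point in each interval $(2^{-n-1},2^{-n}]$. Put
$f(t):=t$ on $P$ and $f(t):=0$ elsewhere. The variation of $f$ is at most $2\sum_{n}2^{-n}$. All
one-sided limits of $f$ are zero: at $0$ because $0\leq f(t)\leq t$, and elsewhere because some
neighbourhood contains at most two points of $P$. So $f$ is regulated, has bounded variation, and
is discontinuous exactly on $P$. Hence (J2) and (J3) each enumerate $P$, and with it $A$.
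\end{proof}

Theorem \ref{main} now follows from Lemma \ref{easy} and Theorems \ref{T1}, \ref{T2}, \ref{T3},
\ref{T4}, and \ref{T5}.

\subsection{Coverings and unions}\label{cover}
The following principles are from \cite[\S3.1.2 and \S3.2]{NS}. The proofs there are already
short, and we only abridge them.
\begin{itemize}
\item $\LIN_{0}$: for non-empty countable $A\subset\R$ and $\Psi:\R\di\R^{+}$, there is a sequence
$(x_{n})_{n\in\N}$ in $A$ such that the open balls $B(x_{n},\Psi(x_{n}))$ cover $A$.
\item $\HBC_{0}^{\seq}$: for a sequence $(A_{n})_{n\in\N}$ of sets of open intervals with
$\bigcup_{n}A_{n}$ countable, there is a sequence of finite lists $b_{n}$ from $A_{n}$ such that
$b_{n}$ covers $[0,1]$ whenever $A_{n}$ does.
\item $\CUC_{0}(2)$: the union of a sequence of sets $A_{n}\subset\R$, each with at most two
elements, is enumerable.
\item $\CUC_{1}(2)$: the same for pairwise disjoint sets with exactly two elements.
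\end{itemize}

\begin{thm}[$\ACAo$]
We have $\cocode_{0}\asa\LIN_{0}\asa\HBC_{0}^{\seq}$, and $\cocode_{i}\asa\CUC_{i}(2)$ for $i=0,1$.
\end{thm}
\begin{proof}
For the reversals, let $A,Y$ be as in Section \ref{cantor}. We obtain an enumeration of $A$ by
applying $\LIN_{0}$ to $A^{*}$ with $\Psi=\frac12$, or $\HBC_{0}^{\seq}$ to
$A_{n}:=\{(-x,2):x\in A\wedge Y(x)=n\}$, or $\CUC_{i}(2)$ to
$A_{n}:=\{x\in A:\lfloor Y(x)/2\rfloor=n\}$.

Conversely, $\cocode_{0}\di\LIN_{0}$ is trivial. For $\HBC_{0}^{\seq}$, enumerate
$\bigcup_{n}A_{n}$ and let $b_{n}$ be the first finite list from $A_{n}$ that covers $[0,1]$, or
the empty list if there is none. This is arithmetical, as it suffices to test $0$ and the
endpoints that lie in $[0,1]$. It works because a sequence of open intervals covering $[0,1]$ has
a finite subcover \cite[IV.1]{simp}.

For $\CUC_{i}(2)$, apply $\cocode_{i}$ to $\{(n,x,y):x,y\in A_{n}\wedge x<y\}$ with the first
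projection. This lists the two-element sets and tells us their indices. If $i=0$, also apply
$\cocode_{0}$ to the pairs $(n,x)$ with $x\in A_{n}$, for the remaining indices $n$.
\end{proof}

\subsection{The role of induction}\label{ind}
Unlike $\IND_{0}$, the axiom $\IND_{1}$ cannot be dropped. The proof of Theorem \ref{main} does not
depend on this section. We use a term model in the manner of Hunter \cite{hunter}; as in the model
$\mathbf{Q}^{*}$ of \cite{unc}, its functionals are controlled on each member of a directed family.
For a second-order reversal that needs induction, see Neeman \cite{neeman}.

\begin{thm}\label{model}
The system $\ACAo+\BWC_{1}^{\seq}$ proves neither $\IND_{1}$ nor $\cocode_{1}$.
\end{thm}
\begin{proof}
By Lemma \ref{easy}, it suffices to find a model in which $\IND_{1}$ fails. Of finitely many
mutually generic Cohen reals, none is constructible from the others \cite[Ch.\ 15]{jech}. By
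compactness, there is a model $W$ of $\ax{ZFC}$ with a nonstandard $k\in\N$ and a sequence
$(a_{i})_{i<k}$ in $2^{\N}$ such that, in $W$,
\[
a_{j}\in L_{S}\asa j\in S\qquad\text{for all $j<k$ and $S\subset k$, where }
L_{S}:=L[(a_{i})_{i\in S}].
\]
(Only finitely many axioms of $\ax{ZFC}$ are used, so no consistency assumption is needed.) Call
$S$ \emph{small} if its size is standard, and call $f\in\N^{\N}$ \emph{small} if $f\in L_{S}$ for
some small $S$. Put $R:=\{(n,a_{n\bmod k}):n\in\N\}$, and note that $R\cap L_{S}\in L_{S}$ for all
$S$.

\smallskip

First of all, consider closed terms built from the constants of $\RCAo$, the functional $\mu$, the
characteristic function of $R$, the numbers of $W$, and the small functions. A \emph{value} is the
interpretation of such a term in the full type structure of $W$. We claim:
\begin{itemize}
\item[$(*)$] if the small functions in a term lie in $L_{S}$, then so does its value (for type
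$1$), or the restriction of its value to $L_{S}$ (for type $2$).
\end{itemize}
Indeed, the term can also be interpreted in $L_{S}$, with $R\cap L_{S}$ for $R$. Relate the two
type structures by equality at type $0$, and relate functionals if they send related arguments to
related results. The two interpretations of each constant and parameter are related, and hence so
are those of the term. At types $1$ and $2$, this is $(*)$.

\smallskip

Secondly, define a relation $\approx$ between values by the same two clauses. It is equality on
numbers and number-theoretic functions. So each constant and parameter, and hence each value, is
related to itself. The quotient $M$ of the values by $\approx$ is therefore an extensional type
structure. By $(*)$, its type $1$ objects are exactly the small functions. It inherits the defining
axioms of the constants and quantifier-free induction from $W$. It contains $\mu$, which also
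provides $\QFAC^{1,0}$. Thus $M\models\ACAo$.

In $M$, the set $R$ is single-valued and total. However, $(a_{i})_{i<k}$ is not coded by a small
function, as no small $S$ contains every $i<k$. So $\IND_{1}$ fails in $M$.

\smallskip

Finally, let $A,Y$ be values such that $Y$ is a bijection from $A\subset2^{\N}$ to $\N$ in $M$. Fix
a small $S_{0}$ such that $L_{S_{0}}$ contains the small functions in their terms. In $W$, let
$d(n)$ be the least size of an $S\supseteq S_{0}$ such that $A\cap L_{S}$ has an element with
$Y$-value $n$. Every $d(n)$ is standard. Hence $d$ is bounded by $k$ and attains a maximum $d_{0}$
in $W$, which is standard. Since $Y$ is injective on the small elements of $A$, these elements
form precisely the set
\[\textstyle
\bigcup\big\{A\cap L_{S}:S_{0}\subseteq S\subseteq k\wedge|S|\leq d_{0}\big\}.
\]
In $W$, this is a finite union, so some non-empty piece $A\cap L_{S}$ has the largest supremum. By
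$(*)$, that piece belongs to $L_{S}$. Working in $L_{S}$, choose a sequence in the piece converging
to an upper bound $s$ of the piece. These properties are absolute, so $s$ is the supremum of the
piece in $W$ and bounds the whole union. Both $s$ and the sequence are small, and they witness
$\BWC_{1}^{\seq}$ for $A$ in $M$.
\end{proof}

\end{document}
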